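\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fq}{\F_q}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\normt}[1]{\Vert{#1}\Vert_2}
\newcommand{\normtt}[1]{\Vert{#1}\Vert_2^2}
\newcommand{\wt}[1]{\langle{#1}\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Crosscorrelation without the Weil Bound]{Aperiodic Crosscorrelation of Character Sequences without the Weil Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{crosscorrelation, aperiodic, merit factor, m-sequence, Legendre sequence, Gauss sum}

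\begin{document}

\begin{abstract}
A short, elementary proof is given of Katz's asymptotic formulae for the mean square aperiodic crosscorrelation of sequences derived from additive and multiplicative characters of finite fields. The original proof combines the Weil bound with an $L^1$ estimate for exponential sums over a polytope. Neither is used here. It is shown that, for sequences with a flat discrete spectrum, the limit is determined by the limits of certain Fourier coefficients taken one at a time, so that any amount of cancellation in the relevant character sums is enough. This cancellation is obtained from mean squares, with the help of the Frobenius automorphism for additive characters and a change of variable for multiplicative characters.
\end{abstract}

\maketitle

\section{Introduction}

Communications and ranging systems call for pairs of sequences that remain easy to tell apart when one is delayed relative to the other. Let $f=(f_0,\ldots,f_{\ell-1})$ and $g=(g_0,\ldots,g_{\ell-1})$ be nonzero complex sequences, and regard all terms with other indices as zero. Their {\it aperiodic crosscorrelation at shift $h$} and their {\it crosscorrelation demerit factor} are
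\[
C_{f,g}(h)=\sum_{j\in\Z} f_j\conj{g_{j+h}}
\qquad\text{and}\qquad
\CDF(f,g)=\frac{\sum_{h\in\Z}|C_{f,g}(h)|^2}{C_{f,f}(0)\,C_{g,g}(0)}.
\]
Random binary pairs have demerit factor $1$ on average \cite{Sarwate}, and $\CDF(f,f)-1$ is the reciprocal of Golay's merit factor \cite{Golay}.

Katz \cite{Katz-2016} found the limiting demerit factor for pairs of shifted, truncated, or appended m-sequences, and also for the corresponding sequences made from multiplicative characters. These are his two main results, restated here as Theorems \ref{Ada} and \ref{Max}. He proves each by expanding the demerit factor in a Fourier series. The Weil bound \cite{Weil} controls all the coefficients uniformly, and an $L^1$ estimate for exponential sums over a polytope \cite[Lemma A.1]{Katz-2013} sums their errors, at the cost of a factor $(\log N)^3$, where $N$ is the period. The general merit factor criteria of Jedwab, Katz, and Schmidt \cite[Theorems 4.1, 4.2]{JKS-Advances} and of G\"unther and Schmidt \cite[Theorem 3.1]{GS-2017} likewise require a uniform error of $o((\log N)^{-3})$.

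In this paper we prove both theorems in full with neither of these tools. The point is that the errors have bounded $\ell^2$ norm along every coordinate line, by Parseval's identity. The Cauchy-Schwarz inequality then disposes of all the high frequencies, and it remains only to show that the error at each {\it fixed} frequency tends to zero, however slowly. For m-sequences, a five-line argument with the Frobenius automorphism saves a factor of order $\sqrt{\log N}$. This would be useless in the earlier method, but it suffices here. For multiplicative characters, one squaring and one change of variable suffice. Apart from finite Fourier analysis, we need only the basic identities for Gauss sums, whose proofs are included.

Several ingredients come from earlier work. The quantity $H$ in \eqref{Hilda} and the count that gives the main term are those of \cite{Katz-2016}, which builds on \cite{JKS-Littlewood,JKS-Advances,Katz-2013}. The closest precedent for our treatment of the error is in the work of Klurman, Lamzouri, and Munsch \cite{KLM} and of Bober, Klurman, and Shala \cite{BKS}. They find limiting distributions of polynomials derived from multiplicative characters by writing points of the circle as $\exp(2\pi i(k+\theta)/p)$, approximating the resulting series in mean square, and computing moments with the bounds of Weil and Deligne. The principle behind Lemmata \ref{Fred} and \ref{Dora}, that a sum must be small if it recurs often in a family with small mean square, goes back at least to Davenport \cite{Davenport-1931} and Mordell \cite{Mordell}. Lemma \ref{Dora} is an estimate of the kind proved by Davenport \cite{Davenport-1931,Davenport-1932,Davenport-1939}, and we claim no novelty for it. One should note that the argument of \cite{Katz-2016} also yields an error term $O(N^{-1/2}(\log N)^3)$. This is not part of the theorems, and we do not recover it.

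Sections \ref{Additive} and \ref{Multiplicative} state the theorems. Section \ref{Fourier} reduces both to a single criterion, and Section \ref{Gauss} records the facts we need about characters. Sections \ref{ProofA} and \ref{ProofM} verify the criterion for the two kinds of sequences.

\section{Additive Character Sequences}\label{Additive}

\subsection{Definition}
Let $\Fq$ be the field of order $q=p^n$, with $p$ prime, and let $\epsilon(x)=\exp(2\pi i\Tr(x)/p)$, where $\Tr\colon\Fq\to\Fp$ is the trace. Given a primitive element $\alpha$ of $\Fq$ and integers $r$ and $\ell>0$, we call
\[
(\epsilon(\alpha^r),\epsilon(\alpha^{r+1}),\ldots,\epsilon(\alpha^{r+\ell-1}))
\]
the {\it additive character sequence associated to $\alpha$ with shift $r$ and length $\ell$}. It is an m-sequence when $\ell=q-1$.

\subsection{Earlier Results}
Binary m-sequences have asymptotic merit factor $3$ \cite{JJH}, and appending raises this to about $3.342$ \cite{Jedwab-Schmidt,JKS-Advances,Katz-2013}. As pointed out in \cite{GS-2018}, the crosscorrelation of two shifts of one m-sequence was treated in special cases in \cite[Theorem 9]{Jedwab-Schmidt}.

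\subsection{Asymptotic Crosscorrelation}
The limits are expressed through
\[
\Omega(x,y)=\sum_{m\in\Z}\max(0,1-|mx-y|)^2 \qquad (x\neq 0),
\]
which is continuous because the sum is locally finite.

\begin{theorem}[Katz {\cite[Theorem 3.1]{Katz-2016}}]\label{Ada}
Fix a prime $p$ and an integer $d$. Consider a family of pairs $(f,g)$ of additive character sequences over fields $\Fq$ of characteristic $p$, with $q$ unbounded. In each pair, $f$ and $g$ are associated to primitive elements $\alpha$ and $\alpha^d$, have shifts $r$ and $s$, and have a common length $\ell$. Take all limits as $q\to\infty$, and suppose that $\ell/(q-1)\to\Lambda$ with $0<\Lambda<\infty$.
\begin{enumerate}[(i).]
\item If $d\in\{1,p,p^2,\ldots\}$ and $(r-s)/(q-1)\to\Delta$ with $\Delta$ real, then
\[
\CDF(f,g)\to-\frac{2}{3}\Lambda+\Omega\left(\frac{1}{\Lambda},0\right)+\Omega\left(\frac{1}{\Lambda},\frac{\Delta}{\Lambda}\right).
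\]
\item If $-d\in\{1,p,p^2,\ldots\}$ and $(r+s)/(q-1)\to\Sigma$ with $\Sigma$ real, then
\[
\CDF(f,g)\to-\frac{2}{3}\Lambda+\Omega\left(\frac{1}{\Lambda},0\right)+\Omega\left(\frac{1}{\Lambda},1+\frac{\Sigma'}{\Lambda}\right),
\]
where $\Sigma'=\Sigma$ for $p=2$ and $\Sigma'=\Sigma+1/2$ for odd $p$.
\item For every other $d$, we have $\CDF(f,g)\to\Omega(1/\Lambda,0)$.
\end{enumerate}
\end{theorem}

\section{Multiplicative Character Sequences}\label{Multiplicative}

\subsection{Definition}
Every multiplicative character, even the trivial one, is given the value $0$ at $0$. For a nontrivial multiplicative character $\phi$ of a prime field $\Fp$ and integers $r$ and $\ell>0$, we call
\[
(\phi(r),\phi(r+1),\ldots,\phi(r+\ell-1))
\]
the {\it multiplicative character sequence associated to $\phi$ with shift $r$ and length $\ell$}. A {\it unimodularization} is obtained by replacing its zero terms with any complex numbers of magnitude $1$.

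\subsection{Earlier Results}
Suitably shifted Legendre sequences, which come from the quadratic character, have asymptotic merit factor $6$ \cite{Hoholdt-Jensen}, and appending raises this to about $6.342$ \cite{JKS-Littlewood}. Special cases of their crosscorrelation appear in \cite[Theorem 3]{SJP} (see \cite{GS-2018}). Boothby and Katz \cite{Boothby-Katz} treat linear combinations of characters.

\subsection{Asymptotic Crosscorrelation}
There are now four cases.

\begin{theorem}[Katz {\cite[Theorem 4.1]{Katz-2016}}]\label{Max}
Consider a family of pairs $(f,g)$ of multiplicative character sequences over prime fields $\Fp$, with $p$ unbounded. In each pair, $f$ and $g$ are associated to characters $\phi$ and $\chi$, have shifts $r$ and $s$, and have a common length $\ell$. Take all limits as $p\to\infty$, and suppose that $\ell/p\to\Lambda$ with $0<\Lambda<\infty$. Let $\Delta$ and $\Sigma$ denote real numbers.
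\begin{enumerate}[(i).]
\item If $\phi=\chi$ is nonquadratic in every pair and $(r-s)/p\to\Delta$, then
\[
\CDF(f,g)\to-\frac{2}{3}\Lambda+\Omega\left(\frac{1}{\Lambda},0\right)+\Omega\left(\frac{1}{\Lambda},\frac{\Delta}{\Lambda}\right).
\]
\item If $\phi=\conj{\chi}$ is nonquadratic in every pair and $(r+s)/p\to\Sigma$, then
\[
\CDF(f,g)\to-\frac{2}{3}\Lambda+\Omega\left(\frac{1}{\Lambda},0\right)+\Omega\left(\frac{1}{\Lambda},1+\frac{\Sigma}{\Lambda}\right).
\]
\item If $\phi\notin\{\chi,\conj{\chi}\}$ in every pair, then $\CDF(f,g)\to\Omega(1/\Lambda,0)$.
\item If $\phi=\chi$ is quadratic in every pair, $(r-s)/p\to\Delta$, and $(r+s)/p\to\Sigma$, then
\[
\CDF(f,g)\to-\frac{4}{3}\Lambda+\Omega\left(\frac{1}{\Lambda},0\right)+\Omega\left(\frac{1}{\Lambda},\frac{\Delta}{\Lambda}\right)+\Omega\left(\frac{1}{\Lambda},1+\frac{\Sigma}{\Lambda}\right).
\]
\end{enumerate}
The same limits hold for arbitrary unimodularizations of the sequences.
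\end{theorem}

\section{Norms and Fourier Transforms}\label{Fourier}

Regard $f$ as the polynomial $\sum_j f_jz^j$, and let $\normt{\cdot}$ be the $L^2$ norm for normalized arc length on the unit circle. On the circle, $C_{f,g}(h)$ is the coefficient of $z^{-h}$ in $f\conj{g}$. So Parseval's identity gives
\begin{equation}\label{Nina}
\CDF(f,g)=\frac{\normtt{fg}}{\normtt{f}\normtt{g}},
\qquad
\normtt{fg}=\sum_{(t,u,t',u')\in A} f_tg_u\conj{f_{t'}g_{u'}},
\end{equation}
where $L=\{0,\ldots,\ell-1\}$ and $A=\{(t,u,t',u')\in L^4:t+u=t'+u'\}$.

Our sequences have the form $f_j=F(j+r)$ and $g_j=G(j+s)$ for $j\in L$, where $F,G\colon\Z\to\C$ have period $N$. Congruences are modulo $N$, and $[\,\cdot\,]$ is $1$ if the enclosed conditions hold and $0$ if not. We write
\[
e(x)=\exp(2\pi ix/N),\qquad \ft{F}(k)=\sum_{j\bmod N}F(j)e(jk).
\]
We shall compare the two functions
\begin{align*}
K(t,u,t',u')&=[t+u\equiv t'+u']\,F(t)G(u)\conj{F(t')G(u')},\\
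K_0(t,u,t',u')&=[t+u\equiv t'+u']\Big([t\equiv t']+\beta\,[t\equiv u']\\
&\hspace{3.6cm}+\gamma\,[t+u+\sigma\equiv 0]-\frac{\beta+\gamma}{N}\Big),
\end{align*}
where $\beta,\gamma\in\{0,1\}$ and $\sigma\in\Z$ are parameters to be chosen. Put
\begin{equation}\label{Hugo}
H(a,b,a',b')=\frac{1}{N^2}\sum_{t,u,t',u'\bmod N}K(t,u,t',u')\,e(at+bu-a't'-b'u'),
\end{equation}
and define $M$ from $K_0$ in the same way. Since $[x\equiv0]=N^{-1}\sum_{k\bmod N}e(kx)$, we have
\begin{align}
H(a,b,a',b')&=\frac{1}{N^3}\sum_{k\bmod N}\ft{F}(k+a)\ft{G}(k+b)\conj{\ft{F}(k+a')\ft{G}(k+b')},\label{Hilda}\\
M(a,b,a',b')&=[a\equiv a',\,b\equiv b']+\beta\,[a\equiv b'\not\equiv b\equiv a']\label{Mona}\\
&\qquad+\gamma\,e((a'-a)\sigma)\,[a\equiv b\not\equiv a'\equiv b'].\nonumber
\end{align}
(The term $-(\beta+\gamma)/N$ in $K_0$ removes the case $a\equiv b\equiv a'\equiv b'$ from the last two brackets.)

\begin{proposition}\label{Clara}
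Consider a family of data $(N,F,G,r,s,\ell,\sigma)$ as above, with $\beta$ and $\gamma$ fixed and $N$ unbounded. Take all limits as $N\to\infty$. Suppose that $\ell/N\to\Lambda>0$, that $(r-s)/N\to\Delta$ if $\beta=1$, and that $(r+s+\sigma)/N\to\Sigma'$ if $\gamma=1$, all these limits being finite. Suppose also that
\begin{enumerate}[(a).]
\item $|F|,|G|\leq1$ and $|\ft{F}|^2,|\ft{G}|^2\leq N+1$ everywhere, and
\item $H-M\to0$ at each fixed point $(a,b,a',b')$ of $\Z^4$.
\end{enumerate}
Then, with any term whose coefficient is zero omitted,
\[
\frac{\normtt{fg}}{\ell^2}\to-\frac{2(\beta+\gamma)}{3}\Lambda+\Omega\left(\frac{1}{\Lambda},0\right)+\beta\,\Omega\left(\frac{1}{\Lambda},\frac{\Delta}{\Lambda}\right)+\gamma\,\Omega\left(\frac{1}{\Lambda},1+\frac{\Sigma'}{\Lambda}\right).
\]
\end{proposition}

\begin{proof}
By \eqref{Nina}, $\normtt{fg}$ is the sum of $K(t+r,u+s,t'+r,u'+s)$ over $A$. Write it as $S_0+S_1$, where $S_0$ is the corresponding sum for $K_0$ and $S_1$ is the sum for $K-K_0$.

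We first evaluate $S_0$. For $k\in\Z$, there are $\max(0,\ell-|k|)^2$ elements of $A$ with $t-t'=k$, and equally many with $u'-t=k$. There are $\max(0,\ell-|k-\ell+1|)^2$ with $t+u=k$. In particular, $|A|=(2\ell^3+\ell)/3$. The three congruences in $K_0$ select $k\equiv0$, $k\equiv r-s$, and $k\equiv-(r+s+\sigma)$, respectively. Thus
\begin{multline*}
\frac{S_0}{\ell^2}=\Omega\left(\frac{N}{\ell},0\right)+\beta\,\Omega\left(\frac{N}{\ell},\frac{r-s}{\ell}\right)\\
+\gamma\,\Omega\left(\frac{N}{\ell},1+\frac{r+s+\sigma-1}{\ell}\right)-(\beta+\gamma)\frac{2\ell^2+1}{3N\ell},
\end{multline*}
which has the claimed limit. It remains to show that $S_1=o(N^2)$.

Both $K$ and $K_0$ vanish unless $t+u\equiv t'+u'$, and under this congruence $\int_{-1/2}^{1/2}e(\theta(t+u-t'-u'))\,d\theta=[t+u=t'+u']$. So we may insert this integral in $S_1$ and sum over all of $L^4$. Let $E\colon\Z^4\to\C$ equal $H-M$ on $(-N/2,N/2]^4$ and $0$ elsewhere. Fourier inversion gives
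\[
(K-K_0)(t,u,t',u')=\frac{1}{N^2}\sum_{a,b,a',b'}E(a,b,a',b')\,e(-at-bu+a't'+b'u'),
\]
and the sum over $L^4$ now factors into four geometric series. The shifts $r$ and $s$ contribute only factors of magnitude $1$, so
\[
|S_1|\leq\frac{1}{N^2}\sum_{a,b,a',b'}|E(a,b,a',b')|\,W(a)W(b)W(a')W(b'),
\]
where $W(a)=\max_{|\theta|\leq1/2}\big|\sum_{t\in L}e((\theta-a)t)\big|$. We have $W(0)\leq\ell=O(N)$. If $0<|a|\leq N/2$, then $\theta-a$ is at distance at least $|a|/2$ from $N\Z$, so $W(a)\leq N/|a|$. Writing $\wt{a}=\max(1,|a|)$, we obtain
\begin{equation}\label{Ezra}
\frac{S_1}{N^2}=O\Bigg(\sum_{a,b,a',b'}\frac{|E(a,b,a',b')|}{\wt{a}\wt{b}\wt{a'}\wt{b'}}\Bigg).
\end{equation}

Now fix $b,a',b'$, and let $P(k)=\ft{G}(k+b)\conj{\ft{F}(k+a')\ft{G}(k+b')}$. By \eqref{Hilda}, $H=N^{-3}\sum_{t\bmod N}F(t)\ft{P}(t)e(at)$. Two applications of Parseval's identity, together with (a), give
\[
\sum_{a\bmod N}|H|^2=\frac{1}{N^5}\sum_{t\bmod N}|F(t)\ft{P}(t)|^2\leq\frac{1}{N^4}\sum_{k\bmod N}|P(k)|^2\leq\frac{(N+1)^3}{N^3}\leq8.
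\]
By \eqref{Mona}, we also have $\sum_{a\bmod N}|M|^2\leq3$. Hence $\sum_a|E|^2\leq25$, and the same argument applies to each of the other three coordinates.

Let $Q$ be a positive integer. By Lemma \ref{Tess} below, the terms of \eqref{Ezra} having a coordinate of magnitude at least $Q$ contribute $O(Q^{-1/8})$, uniformly in $N$. Each of the finitely many other terms tends to $0$ by (b). Since $Q$ is arbitrary, $S_1=o(N^2)$.
\end{proof}

Here is the tail estimate that was just used.

\begin{lemma}\label{Tess}
Let $E\colon\Z^4\to\C$, and suppose that the sum of $|E|^2$ over any one coordinate, with the other three fixed, is at most $B^2$. For every positive integer $Q$, we have
\[
\sum_{\max_i|a_i|\geq Q}\frac{|E(a_1,a_2,a_3,a_4)|}{\wt{a_1}\wt{a_2}\wt{a_3}\wt{a_4}}=O(BQ^{-1/8}),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the terms in which $|a_1|$ is largest. Fix $a_2,a_3,a_4$. Then $|a_1|\geq m$, where $m=\max(Q,\wt{a_2},\wt{a_3},\wt{a_4})$, and the Cauchy-Schwarz inequality gives
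\[
\sum_{|a_1|\geq m}\frac{|E(a_1,a_2,a_3,a_4)|}{|a_1|}\leq\frac{2B}{\sqrt{m}}\leq\frac{2B}{(Q\wt{a_2}\wt{a_3}\wt{a_4})^{1/8}}.
\]
Summing over $a_2,a_3,a_4$ yields at most $2BQ^{-1/8}\big(\sum_{a\in\Z}\wt{a}^{-9/8}\big)^3$.
\end{proof}

\section{Characters and Gauss Sums}\label{Gauss}

For a multiplicative character $\chi$ of $\Fq$, let $\tau(\chi)=\sum_{x\in\Fq}\epsilon(x)\chi(x)$. This Gauss sum is $-1$ when $\chi$ is trivial. The following facts are classical (see \cite[Chapter 5]{Lidl-Niederreiter}).

\begin{lemma}\label{Gus}
Let $\chi$ be a multiplicative character of $\Fq$, and let $c,z,z'\in\Fq$.
\begin{enumerate}[(i).]
\item If $c\neq0$ or $\chi$ is nontrivial, then $\sum_x\epsilon(cx)\chi(x)=\conj{\chi}(c)\tau(\chi)$.
\item If $\chi$ is nontrivial, then $|\tau(\chi)|^2=q$ and $\tau(\chi)\tau(\conj{\chi})=\chi(-1)q$.
\item If $\chi$ is nontrivial, then $\sum_{\mu\in\Fq}\chi(z-\mu)\conj{\chi}(z'-\mu)=q\,[z=z']-1$.
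\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace $x$ by $x/c$ if $c\neq0$; otherwise both sides vanish. For (ii), we have $|\tau(\chi)|^2=\sum_y\chi(y)\sum_{x\neq0}\epsilon((y-1)x)=q-\sum_y\chi(y)=q$, and $\conj{\tau(\chi)}=\chi(-1)\tau(\conj{\chi})$ by (i). Part (iii) is clear if $z=z'$. If $z\neq z'$, then $(z-\mu)/(z'-\mu)$ takes each value other than $1$ exactly once as $\mu$ runs through $\Fq\setminus\{z'\}$.
\end{proof}

\section{Proof of Theorem \ref{Ada}}\label{ProofA}

We may suppose that $q>2$, so $d\neq0$. Since $\epsilon(x^p)=\epsilon(x)$, removing a factor $p$ from $d$ leaves $g$ unchanged. Thus we may assume that $p\nmid d$, and the three parts of the theorem become $d=1$, $d=-1$, and $|d|>1$. We apply Proposition \ref{Clara} with
\[
N=q-1,\quad F(j)=\epsilon(\alpha^j),\quad G(j)=\epsilon(\alpha^{dj}),\quad\beta=[d=1],\quad\gamma=[d=-1].
\]
We take $\sigma=0$ for $p=2$ and $\sigma=N/2$ for odd $p$, so that $\alpha^{\pm\sigma}=-1$. Because $\normtt{f}=\normtt{g}=\ell$, the theorem will follow once (a) and (b) are checked.

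Define a generator $\psi$ of the group of multiplicative characters by $\psi(\alpha^{dj})=e(j)$. Then $\ft{F}(k)=\tau(\psi^{dk})$ and $\ft{G}(k)=\tau(\psi^k)$, so (a) holds.

For (b), fix $(a,b,a',b')\in\Z^4$, and let $N$ be so large that congruences among these four integers are equalities. Putting $t=t'+h$ and $u'=u+h$ in \eqref{Hugo} gives
\begin{multline*}
N^2H=\sum_{h\bmod N}e((a-b')h)\sum_{t'\bmod N}\epsilon\big((\alpha^h-1)\alpha^{t'}\big)e((a-a')t')\\
\times\sum_{u\bmod N}\epsilon\big((1-\alpha^{dh})\alpha^{du}\big)e((b-b')u).
\end{multline*}
The term $h\equiv0$ is $N^2[a=a',\,b=b']$. In the other terms, $x=\alpha^h$ satisfies $x\neq1$ and $x^d\neq1$, so Lemma \ref{Gus}(i) evaluates both inner sums. We obtain
\begin{equation}\label{Rita}
H=[a=a',\,b=b']+\frac{\tau(\psi^{d(a-a')})\,\tau(\psi^{b-b'})}{N^2}\sum_{x\in\Fq\setminus\{0,1\}}\psi(R(x)),
\end{equation}
where
\[
R(x)=x^{d(a-b')}(x-1)^{d(a'-a)}(1-x^d)^{b'-b}.
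\]
This rational function has coefficients in $\Fp$ and does not depend on $q$.

If $(a,b)=(a',b')$, then both Gauss sums are $-1$, so $H\to1=M$. Suppose now that $(a,b)\neq(a',b')$. We determine when $R$ is constant.
\begin{itemize}
\item If $|d|>1$, then $1-x^d$ has a zero other than $0$ and $1$ in the algebraic closure of $\Fp$, because $p\nmid d$. A constant $R$ would need $b=b'$ and then $a=a'$, which we have excluded.
\item If $d=1$, then $R=(-1)^{b'-b}x^{a-b'}(x-1)^{a'-a+b'-b}$. This is constant precisely when $a=b'\neq b=a'$. In that case $R=(-1)^{a-b}$, and Lemma \ref{Gus}(ii) gives $H=q(q-2)/N^2$.
\item If $d=-1$, then $R=x^{b-a}(x-1)^{a-a'+b'-b}$. This is constant precisely when $a=b\neq a'=b'$. In that case $R=1$, and since $\psi(-1)=e(\sigma)$, Lemma \ref{Gus}(ii) gives $H=e((a'-a)\sigma)\,q(q-2)/N^2$.
\end{itemize}
Comparison with \eqref{Mona} shows that $H-M\to0$ when $R$ is constant, and that $M=0$ when it is not. In the latter case, \eqref{Rita} and Lemma \ref{Fred} below give $|H|\leq(q/N)\sqrt{D/n}$, where $D$ is fixed and $n=\log_pq\to\infty$. So (b) holds, and Theorem \ref{Ada} is proved.\hfill\qedsymbol

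\medskip
The next lemma is all the cancellation that this proof requires.

\begin{lemma}\label{Fred}
Let $q=p^n$. Let $R$ be a nonconstant quotient of two coprime polynomials over $\Fp$ of degree at most $D$, with no zero or pole in $X=\Fq\setminus\{0,1\}$. If $\psi$ is a multiplicative character of $\Fq$ of order $q-1$, then
\[
\bigg|\sum_{x\in X}\psi(R(x))\bigg|\leq(q-1)\sqrt{D/n}.
\]
\end{lemma}

\begin{proof}
For each multiplicative character $\xi$, let $S(\xi)=\sum_{x\in X}\xi(R(x))$. Since $R(x)^p=R(x^p)$ and $x\mapsto x^p$ permutes $X$, we have $S(\xi^p)=S(\xi)$. The $n$ characters $\psi,\psi^p,\ldots,\psi^{p^{n-1}}$ are distinct, and $R$ takes no value more than $D$ times. So by orthogonality,
\[
n|S(\psi)|^2\leq\sum_\xi|S(\xi)|^2=(q-1)\,\big|\{(x,y)\in X^2:R(x)=R(y)\}\big|\leq D(q-1)^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Max}}\label{ProofM}

We apply Proposition \ref{Clara} with
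\[
N=p,\quad F=\phi,\quad G=\chi,\quad\beta=[\phi=\chi],\quad\gamma=[\phi=\conj{\chi}],\quad\sigma=0.
\]
In the four parts of the theorem, $(\beta,\gamma)$ is $(1,0)$, $(0,1)$, $(0,0)$, and $(1,1)$, respectively. Lemma \ref{Gus} gives $\ft{F}(k)=\conj{\phi}(k)\tau(\phi)$ and $\ft{G}(k)=\conj{\chi}(k)\tau(\chi)$. Thus (a) holds, and \eqref{Hilda} becomes
\[
H=\frac{1}{p}\sum_{k\in\Fp}\conj{\phi}(k+a)\,\conj{\chi}(k+b)\,\phi(k+a')\,\chi(k+b').
\]

Merge the factors that have the same argument modulo $p$ by multiplying their characters. Since $\phi$ and $\chi$ are nontrivial, the resulting characters are all trivial in exactly three situations:
\begin{itemize}
\item $a\equiv a'$ and $b\equiv b'$;
\item $a\equiv b'\not\equiv b\equiv a'$ and $\phi=\chi$;
\item $a\equiv b\not\equiv a'\equiv b'$ and $\phi=\conj{\chi}$.
\end{itemize}
In these situations $M=1$ and $H=1+O(1/p)$. In all others $M=0$, and we insert trivial characters at new points until there are four distinct points again. This changes the sum by $O(1)$, and Lemma \ref{Dora} below gives $H=O(p^{-1/4})$. So (b) holds, and $\normtt{fg}/\ell^2$ has the stated limit.

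Each of $f$ and $g$ has at most $\lceil\ell/p\rceil=O(1)$ zero terms. Hence $\normtt{f}$ and $\normtt{g}$ are $\ell+O(1)$, and $\CDF(f,g)$ has the same limit. If $\tilde f$ and $\tilde g$ are unimodularizations, then $\tilde f-f$ and $\tilde g-g$ are $O(1)$ on the unit circle, so
\[
\normt{\tilde f\tilde g-fg}\leq\normt{(\tilde f-f)\tilde g}+\normt{f(\tilde g-g)}=O(\sqrt{\ell}).
\]
Therefore $\CDF(\tilde f,\tilde g)=\normtt{\tilde f\tilde g}/\ell^2$ also has this limit, and Theorem \ref{Max} is proved.\hfill\qedsymbol

\medskip
We finish with the character sum estimate used above.

\begin{lemma}\label{Dora}
Let $c_1,c_2,c_3,c_4\in\Fp$ be distinct, and let $\chi_1,\chi_2,\chi_3,\chi_4$ be multiplicative characters of $\Fp$, not all trivial, whose product is trivial. Then
\[
S=\sum_{x\in\Fp}\chi_1(x-c_1)\chi_2(x-c_2)\chi_3(x-c_3)\chi_4(x-c_4)
\]
is $O(p^{3/4})$, with an absolute implied constant.
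\end{lemma}

\begin{proof}
Number the characters so that $\chi_4$ is nontrivial. For characters $\xi,\eta$ and $\mu\in\Fp$, put
\[
T_{\xi,\eta}(\mu)=\sum_{z\in\Fp}\xi(z)\eta(z-1)\chi_4(z-\mu).
\]
Lemma \ref{Gus}(iii) shows that
\begin{equation}\label{Paul}
\sum_{\mu\in\Fp}|T_{\xi,\eta}(\mu)|^2=p\sum_z|\xi(z)\eta(z-1)|^2-\Big|\sum_z\xi(z)\eta(z-1)\Big|^2\leq p^2.
\end{equation}
Now let
\[
z=\frac{(c_3-c_2)(x-c_1)}{(c_3-c_1)(x-c_2)},\qquad
\lambda=\frac{(c_3-c_2)(c_4-c_1)}{(c_3-c_1)(c_4-c_2)}\notin\{0,1\}.
\]
As $x$ runs through $\Fp\setminus\{c_2\}$, the variable $z$ runs through all but one element of $\Fp$. Moreover $z$, $z-1$, and $z-\lambda$ are nonzero constant multiples of $(x-c_i)/(x-c_2)$ for $i=1,3,4$, respectively. Since $\chi_2=\conj{\chi_1\chi_3\chi_4}$, it follows that
\begin{equation}\label{Cora}
|S|\leq|T_{\chi_1,\chi_3}(\lambda)|+1.
\end{equation}

Multiply $T_{\chi_1,\chi_3}(\lambda)$ by its conjugate, writing the two variables of summation as $x/y$ and $x$. This gives
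\[
|T_{\chi_1,\chi_3}(\lambda)|^2=\sum_{y\neq0}\chi_2(y)\sum_{x\neq0}\chi_3(x-y)\,\conj{\chi_3}(x-1)\,\conj{\chi_4}(x-\lambda)\,\chi_4(x-\lambda y).
\]
The values $y\in\{1,\lambda,1/\lambda\}$ contribute at most $3p$ in magnitude. For every other $y$, the points $y,1,\lambda,\lambda y$ are distinct, so the inner sum has the same form as $S$, apart from the missing term $x=0$. By \eqref{Cora} applied to this sum, its magnitude is at most $|T_{\chi_3,\conj{\chi_4}}(\mu(y))|+2$, where
\[
\mu(y)=\frac{(\lambda-1)^2y}{(\lambda-y)(\lambda y-1)}\neq0.
\]
For a given value of $\mu(y)$, this is a quadratic equation in $y$, so no value occurs more than twice. The Cauchy-Schwarz inequality and \eqref{Paul} now give
\[
|T_{\chi_1,\chi_3}(\lambda)|^2\leq5p+2\sum_{\mu\in\Fp}|T_{\chi_3,\conj{\chi_4}}(\mu)|\leq5p+2p^{3/2},
\]
and the lemma follows from \eqref{Cora}.
\end{proof}

\end{document}
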